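\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbf P}
\renewcommand{\k}{\mathbf k}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title{Orbit classes of linear series from two Schubert divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the formula of Deopurkar and Patel for the equivariant orbit class of a linear series on \(\P^1\).
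  Two Schubert divisors cut the orbit closure in a union of torus-invariant curves, and these curves determine the class.
  The proof needs no blow-up and no description of the boundary of the orbit.
\end{abstract}

\maketitle

\section{Introduction}
When an algebraic group acts on a smooth variety, the closure \(\Orb(m)\) of the orbit of a point \(m\) has a class in the equivariant Chow ring.
The usual difficulty in finding this class is to control the points added by taking the closure.
We show that these points can be ignored for the action of \(\GL(r+1) \times \GL(2)\) on
\[ M = \Hom(\k^{r+1}, \Sym^d \k^2).\]
The image of an injective element of \(M\) is a linear series of rank \(r\) and degree \(d\) on \(\P^1\).
Deopurkar and Patel \cite{DP} expressed the orbit class in terms of the ramification of this series.
Our purpose is to give a simpler proof of their theorem, in the same generality.

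The subject goes back to Enriques and Fano \cite{EF}, who found the degree of the orbit closure of a set of distinct points on \(\P^1\).
Aluffi and Faber \cite{AF} allowed multiple points, using a blow-up of the \(\P^3\) of \(2 \times 2\) matrices.
Lee, Patel, and Tseng \cite[Appendix~B]{LPT} found the equivariant class, which is the case \(r = 0\), by localisation on that blow-up.
The proof in \cite{DP} for all \(r\) uses the same blow-up.
Deopurkar \cite{D} later treated reducible representations of \(\GL(2)\) by localisation on stacky weighted blow-ups.

\subsection{Main theorem}
Write \(\mu_0, \dots, \mu_r\) and \(\omega_1, \omega_2\) for the Chern roots of the standard representations of \(\GL(r+1)\) and \(\GL(2)\), so that
\[ A^*_{\GL(r+1) \times \GL(2)}(M) = \Z[\mu_0, \dots, \mu_r, \omega_1, \omega_2]^{\mathfrak S_{r+1} \times \mathfrak S_2}.\]
By a \emph{sequence}, we mean a tuple \(a = (a_0 < \dots < a_r)\) of elements of \(\{0, \dots, d\}\).
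To a sequence we attach the polynomials
\[ \phi_a = \prod_{j=0}^r \prod_{\substack{0 \leq i \leq d \\ i \notin a}} \bigl((d-i)\omega_1 + i\omega_2 - \mu_j\bigr)
  \quad \text{and} \quad
  \psi_a = \phi_a(\mu; \omega_1, \omega_2) - \phi_a(\mu; \omega_2, \omega_1).\]

Let \(S \subset \Sym^d\k^2\) be a subspace of dimension \(r+1\).
The orders of vanishing of its non-zero elements at \(p \in \P^1\) form a sequence \(a(p)\), the \emph{vanishing sequence} of \(S\) at \(p\).
We say that \(S\) is \emph{ramified} at \(p\) if \(a(p)\) differs from
\[ e = (0, 1, \dots, r).\]
This happens at only finitely many points (Proposition~\ref{prop:wronskian}).

\begin{theorem}[{Deopurkar--Patel \cite[Theorem~1.1]{DP}}]\label{thm:main}
  Suppose that \(\k\) is algebraically closed and that \(d! \neq 0\) in \(\k\).
  Let \(s \in M\) be injective, and suppose that its image \(S\) has finite stabiliser \(\Gamma\) in \(\PGL(2)\).
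  If \(B \subset \P^1\) is the set of ramification points of \(S\), then in \(A^*_{\GL(r+1) \times \GL(2)}(M)\) we have
  \[ |\Gamma| \cdot [\Orb(s)] = \frac{1}{(\omega_1 - \omega_2)^3} \Bigl( \sum_{b \in B} \psi_{a(b)} + (2 - |B|)\, \psi_e \Bigr).\]
\end{theorem}

\subsection{Ideas in the proof}
We work with the threefold \(\Orb(S)\) in the Grassmannian.
Let \(D_0\) and \(D_\infty\) be the Schubert divisors of series ramified at \(0\) and at \(\infty\).
They meet the boundary of the orbit in a finite set, so the curve \(D_0 \cdot D_\infty \cdot \Orb(S)\) can be computed on the group.
The result has one torus orbit for each ordered pair \(b \neq c\) in \(B\), with multiplicity the product \(w_bw_c\) of the two ramification weights.
If \(N\) is the sum of all the weights, then the fixed point labelled by \(a(b)\) enters with the factor
\[ \sum_{c \neq b} w_bw_c = w_b(N - w_b).\]
Multiplying the class of this fixed point by \(D_0 \cdot D_\infty\) produces the same factor.
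Cancelling it gives all but two of the coefficients of \([\Orb(S)]\) in the basis of fixed points.
The last two are forced by the vanishing of two integrals of negative degree.

By comparison, the proof in \cite{DP} extends the orbit map to a blow-up of \(\P^3\), using the finiteness of the Wronski map, Zariski's main theorem, and \cite[Proposition~1.2]{AF}.
It then finds the fixed points and fixed lines of the blow-up and their normal bundles.
We need none of these steps.
(The blow-up also describes the boundary of the orbit, which we do not attempt.)

Cutting by point conditions is the method of Enriques and Fano, who use three of them to get a degree; see the account in \cite[\S~0]{AF}.
Cutting by an invariant hyperplane and dividing by its weight is a known way to compute equivariant multiplicities; see Knutson \cite{Kn}, and Brion \cite{Br} for the general theory.
Our observation is that two point conditions preserve the torus action and still determine the whole class.
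Propositions~\ref{prop:transfer} and~\ref{prop:wronskian} and the limit in Proposition~\ref{prop:torus} are standard, and have counterparts in \cite[Propositions~2.2, 3.1, and~4.3]{DP}.
We prove them here.
Besides the basic properties of orbits and Chow groups, the only result we quote is the localisation theorem.

\subsection{Organisation}
Section~\ref{sec:classes} reduces the problem to the Grassmannian and finds the class of a torus orbit.
Section~\ref{sec:wronskian} recalls the Wronskian and introduces the two divisors.
Section~\ref{sec:slice} intersects them with the orbit closure, and Section~\ref{sec:localisation} deduces Theorem~\ref{thm:main}.

\subsection{Conventions}
We keep the notation and hypotheses of Theorem~\ref{thm:main} throughout.
Equivariant Chow groups are those of \cite{EG1}.
We set
\[ G = \PGL(2), \qquad \Gr = \Gr(r+1, \Sym^d\k^2), \qquad N = \dim \Gr = (r+1)(d-r),\]
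and write \(E\) for the universal sub-bundle on \(\Gr\).
The orbit \(G \cdot S \subset \Gr\) has dimension \(3\), so \(N \geq 3\).

Let \(x, y\) be the standard basis of \(\k^2\).
The diagonal torus \(T \subset \GL(2)\) acts on these vectors with weights \(\omega_1, \omega_2\), and we put \(\alpha = \omega_1 - \omega_2\).
A point of \(\P^1\) is a line \([\ell] \subset \k^2\), and the order of vanishing of a form in \(x, y\) at \([\ell]\) is the multiplicity of \(\ell\) as a factor.
We put \(0 = [y]\) and \(\infty = [x]\).

For a sequence \(a\), we define its \emph{weight}, its \emph{complement}, and a point of \(\Gr\) by
\[ w(a) = \sum_i (a_i - i), \qquad a' = (d - a_r, \dots, d - a_0), \qquad S_a = \langle x^{d-a_i}y^{a_i} \mid 0 \leq i \leq r \rangle.\]
Then \(w(a) + w(a') = N\), and \(w(a) \geq 0\) with equality only for \(a = e\).

\section{Equivariant classes on the Grassmannian}\label{sec:classes}
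We pass from \(\Gr\) to \(M\) by collapsing a vector bundle, as in \cite{Ke}.

\begin{proposition}\label{prop:transfer}
  There is a \(\Z[\omega_1, \omega_2]\)-linear map \(\kappa \colon A^*_T(\Gr) \to \Z[\mu; \omega]\) such that
  \[ \kappa[\Orb(S)] = [\Orb(s)] \quad \text{and} \quad \kappa\bigl([S_a] - [S_{a'}]\bigr) = \psi_a \text{ for every sequence } a.\]
\end{proposition}
\begin{proof}
  Consider \(\{(R, u) \in \Gr \times M \mid \im u \subset R\}\), with its projections \(p\) to \(\Gr\) and \(q\) to \(M\).
  The map \(p\) is a vector bundle.
  The map \(q\) is proper, and is an isomorphism over the set of injective maps.
  Let \(\GL(r+1)\) act trivially on \(\Gr\), and set
  \[ \kappa = q_*p^* \colon A^*_T(\Gr) \to A^*_{\GL(r+1) \times T}(M) \subset \Z[\mu; \omega].\]
  Since \(q\) maps \(p^{-1}(\Orb(S))\) birationally onto \(\Orb(s)\), the first equality holds.
  Likewise, \(\kappa[S_a]\) is the class of the linear subspace \(\Hom(\k^{r+1}, S_a) \subset M\).
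  This class is the product of the weights of the quotient space, which is \(\phi_a\).
  Finally, \(\phi_{a'}\) is \(\phi_a\) with \(\omega_1\) and \(\omega_2\) exchanged.
\end{proof}

Next we treat torus orbits.
Let \(C\) be a projective line with coordinate \(t\).
For \(R \in \Gr\), let \(\gamma_R \colon C \to \Gr\) be the morphism that extends \(t \mapsto \diag(1,t) \cdot R\).

\begin{proposition}\label{prop:torus}
  If \(R\) has vanishing sequences \(a\) at \(0\) and \(c\) at \(\infty\), then in \(A^*_T(\Gr)\) we have
  \[ \alpha \cdot (\gamma_R)_*[C] = [S_{c'}] - [S_a].\]
\end{proposition}
\begin{proof}
  The space \(R\) has a basis of the form
  \begin{equation}\label{eq:basis}
    f_i = x^{d-a_i}y^{a_i} + (\text{terms of higher degree in } y), \qquad 0 \leq i \leq r.
  \end{equation}
  At \(t = 0\), the form \(t^{-a_i}f_i(x, ty)\) becomes \(x^{d-a_i}y^{a_i}\).
  So \(\gamma_R\) sends \(t = 0\) to \(S_a\).
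  Exchanging the roles of \(x\) and \(y\), we see that it sends \(t = \infty\) to \(S_{c'}\).

  The map \(\gamma_R\) is \(T\)-equivariant if we identify \(C\) with the projectivisation of \(\k^2\) by \(t \mapsto [x + ty]\).
  With \(h = c_1(O(1))\), the points \(t = \infty\) and \(t = 0\) then have classes \(h + \omega_1\) and \(h + \omega_2\).
  Their difference is \(\alpha \cdot [C]\), and we push this relation forward.
\end{proof}

The following lemma needs an argument only in positive characteristic.

\begin{lemma}\label{lem:degree}
  The orbit map \(\pi \colon G \to G \cdot S\) is finite and \'etale of degree \(|\Gamma|\).
\end{lemma}
\begin{proof}
  We must show that the stabiliser group scheme is reduced.
  If it is not, then \(S\) is preserved by a non-scalar element of \(\mathfrak{gl}(2)\).
  After adding a scalar, rescaling, and changing the basis, this element is \(y\partial_y\) or \(x\partial_y\).
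  In the first case, the eigenvalues \(0, \dots, d\) on \(\Sym^d\k^2\) are distinct, so \(S\) is spanned by monomials and is fixed by \(T\).
  In the second case, \(S\) is preserved for all \(u \in \k\) by \(\sum_{i=0}^d (ux\partial_y)^i/i!\), which is the substitution \(y \mapsto y + ux\).
  Both conclusions contradict the finiteness of \(\Gamma\).
\end{proof}

\section{The Wronskian and Schubert divisors}\label{sec:wronskian}
The \emph{Wronskian} of \(f_0, \dots, f_r \in \Sym^d\k^2\) is
\[ \Wr(f_0, \dots, f_r) = x^N \cdot \det\Bigl( \frac{d^j}{dz^j} f_i(1,z) \Bigr)_{0 \leq i,j \leq r}\bigg|_{z = y/x}.\]
It is multilinear and alternating.
On monomials, the Vandermonde determinant gives
\begin{equation}\label{eq:monomial}
  \Wr(x^{d-a_0}y^{a_0}, \dots, x^{d-a_r}y^{a_r}) = \prod_{i<j}(a_j - a_i) \cdot x^{w(a')}y^{w(a)},
\end{equation}
and the coefficient is non-zero because \(d! \neq 0\).
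In particular, \(\Wr\) takes values in \(\Sym^N\k^2\).
For \(g \in \GL(2)\), we have
\begin{equation}\label{eq:covariant}
  \Wr(gf_0, \dots, gf_r) = (\det g)^{r(r+1)/2} \cdot g\Wr(f_0, \dots, f_r).
\end{equation}
Indeed, this follows from \eqref{eq:monomial} if \(g\) is diagonal or exchanges \(x\) and \(y\).
It holds for \(y \mapsto y + ux\) because \(d/dz\) commutes with translations, and these three kinds of elements generate \(\GL(2)\).

For \(R \in \Gr\), we write \(\Wr(R)\) for the Wronskian of a basis of \(R\), which is well defined up to a non-zero scalar.
The following is classical; see \cite[Proposition~1.1]{EH}.

\begin{proposition}\label{prop:wronskian}
  For every \(R \in \Gr\), the form \(\Wr(R)\) is non-zero.
  If \(R\) has vanishing sequence \(a\) at \(p\), then \(\Wr(R)\) vanishes to order exactly \(w(a)\) at \(p\).
\end{proposition}
\begin{proof}
  By \eqref{eq:covariant}, we may take \(p = 0\).
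  Expand the Wronskian of the basis \eqref{eq:basis} by multilinearity.
  The leading monomials contribute \eqref{eq:monomial}, and every other contribution is divisible by \(y^{w(a)+1}\).
\end{proof}

For \(b \in B\), put \(w_b = w(a(b))\).
The divisor of \(\Wr(S)\) is then \(\sum_{b \in B} w_b \cdot b\), and hence
\begin{equation}\label{eq:plucker}
  \sum_{b \in B} w_b = N.
\end{equation}

For \(p \in \P^1\), the vanishing of \(\Wr(R)\) at \(p\) is a linear equation in the Pl\"ucker coordinates of \(R\).
Let \(D_p \subset \Gr\) be the divisor that it defines.
By \eqref{eq:covariant}, we have \(gD_p = D_{gp}\).
By \eqref{eq:monomial}, the divisors \(D_0\) and \(D_\infty\) are the zero schemes of the coordinate projections \(\det E \to \det S_e\) and \(\det E \to \det S_{e'}\).
Their \(T\)-equivariant classes are therefore
\[ \delta_0 = c_1(S_e) - c_1(E) \quad \text{and} \quad \delta_\infty = c_1(S_{e'}) - c_1(E).\]
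At the point \(S_a\), the class \(c_1(E)\) restricts to \(c_1(S_a) = c_1(S_e) - w(a)\alpha\).
Thus
\begin{equation}\label{eq:eigen}
  \delta_0 \cdot [S_a] = w(a)\,\alpha \cdot [S_a] \quad \text{and} \quad \delta_\infty \cdot [S_a] = -w(a')\,\alpha \cdot [S_a].
\end{equation}

\section{A slice of the orbit closure}\label{sec:slice}
All the geometry of the orbit closure that we need is in the following formula.

\begin{proposition}\label{prop:slice}
  In \(A^*_T(\Gr)\), we have
  \[ \alpha\, \delta_0\delta_\infty \cdot |\Gamma|\,[\Orb(S)] = \sum_{b \in B} w_b(N - w_b)\bigl([S_{a(b)'}] - [S_{a(b)}]\bigr).\]
\end{proposition}

We dispose of the boundary by a lemma, in the spirit of the dimensional transversality of \cite[Theorem~2.3]{EH}.

\begin{lemma}\label{lem:proper}
  Let \(Z \subset \Gr\) be closed and \(G\)-invariant.
  Then \(D_0\) contains no irreducible component of \(Z\), and \(D_\infty\) contains no irreducible component of \(Z \cap D_0\).
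\end{lemma}
\begin{proof}
  By Proposition~\ref{prop:wronskian}, a point of \(\Gr\) lies on \(D_p\) for only finitely many \(p\).
  A component of \(Z\) is invariant under the connected group \(G\).
  If it lay in \(D_0\), it would lie in \(D_p\) for all \(p\).
  A component of \(Z \cap D_0\) is invariant under the stabiliser of \(0\) in \(G\), which is connected and acts transitively on \(\P^1 - \{0\}\).
  If it lay in \(D_\infty\), it would lie in \(D_p\) for all \(p \neq 0\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slice}]
  Lemma~\ref{lem:proper}, applied to \(\Orb(S)\), shows that
  \[ \Sigma = D_\infty \cdot \bigl(D_0 \cdot \Orb(S)\bigr)\]
  is a well-defined \(T\)-invariant \(1\)-cycle, of class \(\delta_0\delta_\infty \cdot [\Orb(S)]\).
  The boundary \(\Orb(S) - G \cdot S\) is closed, \(G\)-invariant, and of dimension at most \(2\).
  By the same lemma, it meets \(D_0 \cap D_\infty\) in a finite set.
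  Hence \(\Sigma\) is the closure of its restriction \(\Sigma^\circ\) to \(G \cdot S\).

  We compute the pull-back of \(\Sigma^\circ\) along the orbit map \(\pi\).
  Consider
  \[ \tau \colon G \to \P^1 \times \P^1 - \text{diagonal}, \qquad g \mapsto (g^{-1}0,\, g^{-1}\infty).\]
  This is a \(\mathbf G_m\)-bundle, whose fibre through \(g\) is \(\{\diag(1,t)\,g \mid t \neq 0\}\).
  By \eqref{eq:covariant}, the equation of \(\pi^*D_p\) is obtained by evaluating \(\Wr(S)\) at \(g^{-1}p\).
  So \(\pi^*D_0\) and \(\pi^*D_\infty\) are the pull-backs of the divisor \(\sum w_b \cdot b\) along the two components of \(\tau\).
  It follows that
  \[ \pi^*\Sigma^\circ = \sum_{b \neq c} w_bw_c\, [\tau^{-1}(b,c)],\]
  where the sum is over ordered pairs of distinct points of \(B\).

  Choose \(g_{bc} \in \tau^{-1}(b,c)\).
  Apply \(\pi_*\), use Lemma~\ref{lem:degree}, and take closures, to get
  \[ |\Gamma| \cdot \Sigma = \sum_{b \neq c} w_bw_c\, (\gamma_{g_{bc}S})_*[C].\]
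  The series \(g_{bc}S\) has vanishing sequences \(a(b)\) at \(0\) and \(a(c)\) at \(\infty\).
  Proposition~\ref{prop:torus} therefore gives
  \[ \alpha \cdot |\Gamma|\,[\Sigma] = \sum_{b \neq c} w_bw_c \bigl([S_{a(c)'}] - [S_{a(b)}]\bigr).\]
  To finish, sum the first term over \(b\) and the second over \(c\), using \eqref{eq:plucker}.
\end{proof}

\section{Localisation}\label{sec:localisation}
It remains to divide by \(\delta_0\delta_\infty\).
Let \(K = \Q(\omega_1, \omega_2)\); tensor products below are over \(\Z[\omega_1, \omega_2]\).
The localisation theorem \cite[Theorem~1]{EG2} says that for a \(T\)-variety \(X\), the push-forward \(A^T_*(X^T) \otimes K \to A^T_*(X) \otimes K\) is an isomorphism.
The monomials of degree \(d\) have distinct \(T\)-weights, so the fixed points of \(\Gr\) are the \(S_a\).
Thus the classes \([S_a]\) form a \(K\)-basis of \(A^*_T(\Gr) \otimes K\).

\begin{theorem}\label{thm:grass}
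  In \(A^*_T(\Gr) \otimes K\), we have
  \[ \alpha^3\, |\Gamma|\,[\Orb(S)] = \sum_{b \in B} \bigl([S_{a(b)}] - [S_{a(b)'}]\bigr) + (2 - |B|)\bigl([S_e] - [S_{e'}]\bigr).\]
\end{theorem}
\begin{proof}
  Set
  \[ \xi = \alpha^3\, |\Gamma|\,[\Orb(S)] - \sum_{b \in B} \bigl([S_{a(b)}] - [S_{a(b)'}]\bigr).\]
  By \eqref{eq:eigen}, multiplication by \(\delta_0\delta_\infty\) is diagonal in the basis \([S_a]\), with eigenvalues \(-w(a)w(a')\alpha^2\).
  For both \(a = a(b)\) and \(a = a(b)'\), the eigenvalue is \(-w_b(N - w_b)\alpha^2\).
  So Proposition~\ref{prop:slice} says that \(\delta_0\delta_\infty \cdot \xi = 0\).
  The eigenvalue vanishes only for \(a = e\) and \(a = e'\), and hence
  \[ \xi = n\,[S_e] + n'\,[S_{e'}] \quad \text{for some } n, n' \in K.\]

  Denote by \(\int\) the push-forward from \(\Gr\) to a point, so that \(\int [S_a] = 1\).
  Since \(\Orb(S)\) is a threefold, \(\int [\Orb(S)]\) and \(\int \delta_0 \cdot [\Orb(S)]\) are elements of \(\Z[\omega_1, \omega_2]\) of degrees \(-3\) and \(-2\), and so they vanish.
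  Using \eqref{eq:eigen} and \eqref{eq:plucker}, we get
  \begin{align*}
    n + n' &= \int \xi = 0, \\
    n'N\alpha &= \int \delta_0 \cdot \xi = -\sum_{b \in B} (2w_b - N)\,\alpha = (|B| - 2)N\alpha.
  \end{align*}
  Therefore \(n = -n' = 2 - |B|\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Extend the map \(\kappa\) of Proposition~\ref{prop:transfer} \(K\)-linearly, apply it to Theorem~\ref{thm:grass}, and divide by \(\alpha^3\).
  This gives the required equality in \(K[\mu]\), which contains \(A^*_{\GL(r+1) \times \GL(2)}(M)\) as a subring.
\end{proof}

\end{document}
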